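\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\HH{\mathbb H}
\def\U{\mathcal U}
\def\A{\mathcal A}
\def\NN{\mathcal N}
\def\LL{\mathscr L}
\def\eps{\epsilon}
\def\un{\mathbf 1}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Maximal growth of Sobolev norms with a real potential]{Maximal growth of Sobolev norms for all solutions of linear Schr\"odinger equations with a real potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

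\begin{abstract}
We construct small, bounded, real potentials for which every nonzero solution of a linear Schr\"odinger equation attains the Maspero--Robert bound $|t|^{s/(2(1-\tau))}$ on the growth of Sobolev norms. This is done for powers of the 2D harmonic oscillator when $0\le\tau<1$, and for operators $-\Delta+U(x)$ when $1/2\le\tau<1$, which is the largest possible range. For the first family we also obtain time-periodic potentials, for which the bound is attained on an open dense set of data.
\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this article is to show that the general polynomial bound on Sobolev norms for linear Schr\"odinger equations can be attained when the perturbation is the multiplication by a small real function, and by all the nonzero solutions at once.\medskip

Let $A$ be a positive self-adjoint operator and let $\LL(t)$ be a symmetric perturbation such that $[\LL(t),A]A^{-\tau}$ is bounded. Maspero and Robert \cite[Theorem~1.5]{MR} obtained the upper bound $|t|^{s/(2(1-\tau))}$ for the norm in $D(A^{s/2})$ of the solutions to $i\partial_tu=(A+\LL(t))u$. Thomann \cite[Theorem~1.2]{T} proved that this exponent is optimal for every $0\le\tau<1$. In his example $A$ is a power of the harmonic oscillator, restricted to the Bargmann--Fock space. The perturbation is a Toeplitz operator conjugated by $e^{itA}$, hence is nonlocal, and the lower bound is proved for one solution.\medskip

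We work on the whole space $L^2(\R^2)$. For an integer $l\ge1$, set
$$P=-\Delta+U(x),\qquad U(x)=1+|x|^{2l},\qquad A=P^\rho,$$
and consider the two following cases:
\begin{itemize}
\item[(I)] $l=1$, \ $0\le\tau<1$, \ $\rho=\frac1{2(1-\tau)}$ \ (the operators of \cite{T});
\item[(II)] $l\ge2$, \ $\frac12<\tau<1$, \ $\rho=1$ \ (anharmonic oscillators).
\end{itemize}
Put $\theta=\rho(1-\tau)$, so that $\theta=1/2$ in case (I) and $0<\theta<1/2$ in case (II). Let $(\HH^s)_{s\in\R}$ be the scale of Hilbert spaces with norms $\|u\|_{\HH^s}=\|A^{s/2}u\|_{L^2}$. The class of perturbations considered in \cite{T} is the following, where the index $b$ means bounded in time.

\begin{assumption}\label{ass}
For all $s\ge0$ and $k\in\N$:
\begin{enumerate}[$(i)$]
\item $\LL\in\mathcal C_b(\R;\mathcal L(\HH^s))$;
\item $\LL(t)$ is symmetric on $\HH^0$;
\item $[\LL,A]A^{-\tau}\in\mathcal C_b(\R;\mathcal L(\HH^s))$;
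\item $\LL\in\mathcal C^k_b(\R;\mathcal L(\HH^s;\HH^{s-2k\tau}))$.
\end{enumerate}
\end{assumption}

The last index is written $s-k\tau$ in \cite{T}. Since $A^\tau$ maps $\HH^s$ onto $\HH^{s-2\tau}$, the argument given there yields the condition above.\medskip

We say that $V\in\mathcal C^\infty(\R\times\R^2;\R)$ is a \emph{potential of size $\eps$} if
\begin{equation}\label{size}
|\partial_t^k\partial_x^\alpha V(t,x)|\le C_{k,\alpha}\,\eps\,U(x)^{k(\rho-\theta)+|\alpha|(\frac12-\theta)},\qquad k\in\N,\ \alpha\in\N^2 .
\end{equation}
In all our constructions, the constants $C_{k,\alpha}$ depend only on $k,\alpha,l,\tau$. Such a potential is bounded by $C\eps$, and in case (I) so is each of its space derivatives. We study the equation
\begin{equation}\label{eq}
i\partial_tu=\big(A+V(t,x)\big)u,\qquad u(0)=u_0,\qquad (t,x)\in\R\times\R^2 .
\end{equation}

\begin{thm}\label{main}
In cases {\rm (I)} and {\rm (II)}, for any $0<\eps\le1$, there exists a potential $V$ of size $\eps$, compactly supported in $x$ at each time, such that for all $s\ge0$:
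\begin{enumerate}[$(i)$]
\item The multiplication by $V$ satisfies Assumption~\ref{ass}, and $\sup_t\|V(t)\|_{\mathcal L(\HH^s)}\le C_s\eps$.
\item The problem \eqref{eq} is globally well-posed in $\HH^s$, and
$$\|u(t)\|_{\HH^s}\le C_s\|u_0\|_{\HH^s}\la\eps t\ra^{\frac s{2(1-\tau)}},\qquad t\in\R .$$
\item For \emph{every} $u_0\in\HH^s\setminus\{0\}$ there exists $c>0$, depending on $u_0$, $s$ and $V$, such that
\begin{equation}\label{lower}
\|u(t)\|_{\HH^s}\ge c\,\la\eps t\ra^{\frac s{2(1-\tau)}},\qquad t\in\R .
\end{equation}
\end{enumerate}
\end{thm}

Thus the conclusion of \cite{T} holds without the projector, with a local perturbation, and for all initial conditions.\medskip

Case (II), together with case (I) for $\tau=1/2$, gives equations of the usual form $i\partial_tu=(-\Delta+U(x)+V(t,x))u$ for all $1/2\le\tau<1$. This range cannot be enlarged. Indeed $[V,P]=2\nabla V\cdot\nabla+\Delta V$, so that $[V,P]P^{-\tau}$ is unbounded for $\tau<1/2$ unless $\nabla V=0$. Note also that, when $\tau>0$, one has to let $\partial_tV$ be unbounded: otherwise the energy identity gives $\|u(t)\|_{\HH^1}=O(|t|^{1/2})$.\medskip

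Our second result concerns time-periodic potentials.

\begin{thm}\label{per}
In case {\rm (I)}, for any $0\le\tau<1$ and $0<\eps\le1$, there exist a time-periodic potential $V$ of size $\eps$ and $u_*\in L^2\setminus\{0\}$ with the following property. For all $s\ge0$, item $(ii)$ of Theorem~\ref{main} holds, and \eqref{lower} holds for $t\ge0$ whenever $u_0\in\HH^s$ is not orthogonal to $u_*$. If $\tau=1/2$ one can take
\begin{equation}\label{expl}
V(t,x)=\eps\tanh(x_1\cos2t+x_2\sin2t),
\end{equation}
and then \eqref{lower} holds for all $u_0\in\HH^s\setminus\{0\}$ and all $t\in\R$.
\end{thm}

For $\tau\ne1/2$ the period is $16/\eps$. These potentials obey all the bounds of Assumption~\ref{ass}, but their continuity in time is meant in the strong operator topology. This cannot be avoided: for $\tau>0$, a periodic perturbation which satisfies Assumption~\ref{ass} as stated does not attain the bound (Proposition~\ref{nogo}). We do not know whether, for $\tau\ne1/2$, a periodic potential can make \emph{all} the solutions grow at the maximal rate. A periodic nonlocal perturbation can, see Remark~\ref{nonlocal}.\medskip

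Let us now describe the related literature. For the harmonic oscillator, the bound with $\tau=0$ is attained by periodic pseudodifferential perturbations of order zero. The first example is due to Delort \cite{De}, and Maspero \cite{Ma1} gave one in which all the solutions grow. The existence of growing solutions is stable and generic in this class \cite{Ma2,Ma3,LMR}. The bound with $\tau=1/2$ is attained by all the solutions for an unbounded potential, linear in $x$ \cite{BGMR}; for quadratic perturbations see \cite{LZZ,LZ}. With real potentials which decay in time, logarithmic growth was obtained by Faou--Rapha\"el \cite{FR} and Thomann \cite{T2} for the 2D harmonic oscillator, and by Chabert \cite{Ch} on the torus, where the first examples of growth go back to Bourgain \cite{Bo}. For anharmonic oscillators, Haus and Maspero \cite{HM} proved growth over long finite times in a semiclassical regime. Subpolynomial upper bounds hold for more regular perturbations \cite{MR,BL}.

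\section{Waves driven by a time-dependent potential}

From now on $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(\R^2)$. We denote by $\U_V(t,t')$ the propagator of $A+V(t)$, and we set $\Pi_R=\un_{[0,R]}(P^\theta)$.

\subsection{Statement of the results}

We first construct one approximate solution which goes to infinity at the maximal rate. It is localized, together with its potential, in a moving annulus. It plays the role of the traveling wave of \cite{T}.

\begin{thm}\label{wave}
Assume $\tau\ne1/2$. There exist $M\ge1$ and $\delta>0$ such that, for all $0<v\le1/4$, there are a potential $V_v$ of size $v$ and a function $w_v\in\mathcal C^1(\R;D(A))$, both zero for $t\le0$, with
\begin{equation}\label{w1}
\supp V_v(t,\cdot)\subset\A_v(t):=\big\{x:\ vt/M\le U(x)^\theta\le Mvt\big\},
\end{equation}
\begin{equation}\label{w2}
\lim_{t\to+\infty}\|w_v(t)\|=1,\qquad \|(i\partial_t-A-V_v)w_v(t)\|+\|\un_{\A_v(t)^c}w_v(t)\|\le C_v\la t\ra^{-1-\delta}.
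\end{equation}
In case {\rm (I)}, there is also a pair $(V_v,w_v)$ satisfying \eqref{w2} in which $V_v$ has size $v$ and is $4/v$-periodic in time.
\end{thm}

We say that a potential $V$ is \emph{expelling} if every $f\in L^2$ satisfies
\begin{equation}\label{esc}
\lim_{c\to0^+}\ \limsup_{|t|\to\infty}\ \big\|\Pi_{c|t|}\,\U_V(t,0)f\big\|=0 .
\end{equation}
By unitarity, the functions $f$ which satisfy \eqref{esc} form a closed subspace. Superposing infinitely many of the previous waves, we obtain the next result.

\begin{thm}\label{all}
Assume $\tau\neq1/2$ and $0<\eps\le1$. There exists an expelling potential of size $\eps$ which is compactly supported in $x$, locally uniformly in $t$.
\end{thm}

The remaining value of $\tau$ is explicit.

\begin{thm}\label{half}
In case {\rm (I)} with $\tau=1/2$, the potential \eqref{expl} has size $\eps$ and is expelling.
\end{thm}

\subsection{Plan of the paper}
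Theorems~\ref{half} and~\ref{wave} are proved in Section~\ref{S3}, and Theorem~\ref{all} in Section~\ref{S4}. We deduce the main results in Section~\ref{S5}. Appendix~\ref{AA} contains two complements on periodic perturbations, and Appendix~\ref{AB} the proofs of the two lemmas below.

\subsection{Some notations and tools}
We write $a\simeq b$ if $a/b$ stays between two positive constants, and $D=-i\nabla$. In polar coordinates $(r,\vartheta)$, the angular momentum is $L=-i\partial_\vartheta$. It commutes with $P$, and we set $L^2_m=\ker(L-m)$. We will often use Duhamel's inequality
\begin{equation}\label{duh}
\|w(t)-\U_V(t,t')w(t')\|\le\Big|\int_{t'}^t\|(i\partial_t-A-V)w(t'')\|\,dt''\Big| .
\end{equation}
In particular $\U_V(0,t)w(t)$ converges as $t\to+\infty$ when the integral does. We will also use, for real $\chi$ and $\Lambda$, the identity
\begin{equation}\label{ims}
\la(P-\Lambda)\chi u,\chi u\ra=\mathrm{Re}\,\la(P-\Lambda)u,\chi^2u\ra+\|u\nabla\chi\|^2 .
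\end{equation}

\begin{lem}\label{basic}
Let $V$ be a potential of size $\eps$, and let $N\ge1$ be an integer.
\begin{enumerate}[$(i)$]
\item The operators $(\partial_t^kV)A^{-k\tau}$ and $[V,A]A^{-\tau}$ are $O(\eps)$ in $\mathcal L(\HH^s)$, uniformly in $t$, for all $s\in\R$ and $k\in\N$.
\item $\|P^N\U_V(t,t')f\|^{\theta/N}\le\|P^Nf\|^{\theta/N}+C_N\,\eps\,|t-t'|\,\|f\|^{\theta/N}$ for all $f\in D(P^N)$.
\item $\|\un_{\{U^\theta\ge2R\}}\Pi_R\|_{\mathcal L(L^2)}\le C_NR^{-N}$ for all $R>0$.
\end{enumerate}
\end{lem}

The second tool is a controllability result. Fix an approximate identity $(\psi_k)$ in $\mathcal C_c^\infty(-1,1)$, and a sequence $(\chi_m)$ in $\mathcal C_c^\infty(\R^2;\R)$ which is dense in $\mathcal C_0(\R^2;\R)$. There are constants $C_\beta$, $\beta\in\N^3$, such that each function $\psi_k(t)\chi_m(x)$ has a positive multiple $W$ with $|\partial^\beta W|\le C_\beta$ for all $\beta$: enumerate these functions and normalize the $i$-th one in $\mathcal C^i$. We set
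$$\mathcal W_v=\big\{W\in\mathcal C_c^\infty(\R\times\R^2;\R):\ |\partial^\beta W|\le C_\beta v\ \text{ for all }\beta\big\}.$$

\begin{lem}\label{control}
Let $v,\eta>0$ and $f,g\in L^2$ with $\|f\|=\|g\|$. There exist $t_0>0$ and $W\in\mathcal W_v$, supported in $\{-t_0<t<0\}$, such that $\|\U_W(0,-t_0)f-g\|\le\eta$.
\end{lem}

\section{Construction of the waves}\label{S3}

In case (I), the classical motion at distance $R$ from the origin has frequency of order $R^{2\rho-2}$. It is constant, small or large according to whether $\tau=1/2$, $\tau<1/2$ or $\tau>1/2$, and we use a different mechanism in each regime.

\subsection{The case $\tau=1/2$: proof of Theorem~\ref{half}}
The mechanism is the drift of a charged particle along a potential step in a magnetic field, as in the theory of edge states \cite{MMP}. The bounds \eqref{size} are clear. Passing to the rotating frame gives $\U_V(t,0)=e^{-2itL}e^{-itK}$, where
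$$K=P-2L+\eps\tanh x_1=(D_1+x_2)^2+(D_2-x_1)^2+1+\eps\tanh x_1 .$$
The operator $Y=D_1-x_2$ commutes with $D_1+x_2$ and with $D_2-x_1$. Hence $i[K,Y]=-\eps\cosh^{-2}x_1$, and for $g\in\mathscr S(\R^2)$
\begin{equation}\label{drift}
e^{itK}Ye^{-itK}g=Yg-\eps tB_tg,\qquad B_t=\frac1t\int_0^te^{it'K}\cosh^{-2}(x_1)\,e^{-it'K}dt' .
\end{equation}
After conjugation by $e^{ix_1x_2}$ and a Fourier transform in $x_2$, the operator $K$ is the direct integral of the operators $D_1^2+(2x_1-\xi)^2+1+\eps\tanh x_1$. They have compact resolvent; let $\pi_n(\xi)$ be their eigenprojections. By dominated convergence, $B_t$ tends strongly, as $|t|\to\infty$, to
$$B=\int_\R^\oplus\sum_n\pi_n(\xi)\cosh^{-2}(x_1)\,\pi_n(\xi)\,d\xi .$$
This operator is bounded and self-adjoint, and it is injective because $\cosh^{-2}>0$. Hence $B\mathscr S$ is dense in $L^2$. By \eqref{drift}, $e^{-itK}Bg=-(\eps t)^{-1}Ye^{-itK}g+o(1)$. Since $\|\Pi_RY\|_{\mathcal L(L^2)}\le CR$, we get
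$$\limsup_{|t|\to\infty}\|\Pi_{c|t|}\,\U_V(t,0)Bg\|\le Cc\,\eps^{-1}\|g\| .$$
So \eqref{esc} holds on a dense set, and therefore on $L^2$. \qed

\subsection{The case $\tau<1/2$: proof of Theorem~\ref{wave}}
Here $A=f(P)$ with $f(E)=E^\rho$ and $1/2\le\rho<1$. We trap a Gaussian wave packet (see \cite{Ha}) in a well which moves along a spiral.\medskip

$\bullet$ \emph{The trajectory.} Identify $\R^2$ with $\C$. For $R=vt\ge1$, put
$$E=1+2R^2,\qquad\omega=2f'(E)\simeq R^{2\rho-2},\qquad\beta=\arcsin\frac v{\omega R}.$$
We have $\omega R\ge1/\sqrt3$, so that $\sin\beta\le1/2$. Let $q=Re^{i\phi}$ with $\dot\phi=\omega\cos\beta$, and let $p=ie^{-i\beta}q$. Then
\begin{equation}\label{traj}
E=1+|q|^2+|p|^2,\qquad\dot q=\omega p,\qquad F:=-\dot p-\omega q=\big(i\dot\beta-2v/R\big)p=O(v).
\end{equation}

$\bullet$ \emph{The Gaussian.} Let $y=x-q$, $H=D_y^2+|y|^2$ and $\Lambda=q\cdot y+p\cdot D_y$. The operator $Q=\frac\omega2H+2f''(E)\Lambda^2$ has Weyl symbol $\frac12\eta\cdot\mathsf M\eta+\eta\cdot\mathsf Ny+\frac12y\cdot\mathsf K_0y$, where
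$$\mathsf M=\omega+4f''(E)pp^T,\qquad\mathsf N=4f''(E)pq^T,\qquad\mathsf K_0=\omega+4f''(E)qq^T .$$
These real matrices are $O(\omega)$, and $\mathsf M\ge\rho\omega$. Put $b=R^{(1-\rho)/4}$. Define real symmetric matrices $\mathsf S$ and $\mathsf K$ by
$$\mathsf{SM}+\mathsf{MS}=-2\dot b/b-\mathsf N-\mathsf N^T,\qquad \mathsf K=b^4\mathsf M-\dot{\mathsf S}-\mathsf{SMS}-\mathsf{SN}-\mathsf N^T\mathsf S-\mathsf K_0 .$$
The first equation has a unique solution because $\mathsf M>0$. All these quantities are symbols in $R$, smooth and periodic in $\phi$. Since $\partial_t=v\partial_R+\omega\cos\beta\,\partial_\phi$ and $v/R\le\omega$, we find, uniformly in $v$,
\begin{equation}\label{der}
\partial_t^k\mathsf S=O(\omega^k),\quad\partial_t^k\mathsf K=O(R^{\rho-1}\omega^k),\quad\partial_t^kF=O(v\omega^k),\quad\partial_t^kq=O(R\omega^k).
\end{equation}
By construction, $\mathsf Z=\mathsf S+ib^2$ solves the Riccati equation
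$$\dot{\mathsf Z}+\mathsf{ZMZ}+\mathsf{ZN}+\mathsf N^T\mathsf Z+\mathsf K_0+\mathsf K=0 .$$
Hence, for $a(t)$ solving a scalar linear differential equation, $g=a(t)e^{iy\cdot\mathsf Zy/2}$ satisfies
\begin{equation}\label{gauss}
i\partial_tg=\big(f(E)-p\cdot\dot q+Q+\tfrac12y\cdot\mathsf Ky\big)g .
\end{equation}
The generator is symmetric, so we can take $\|g(t)\|=1$.\medskip

$\bullet$ \emph{The potential.} Let $\chi\in\mathcal C_c^\infty(\{|y|<1\})$ be equal to $1$ near $0$, and set
$$w=e^{ip\cdot y}g(t,y),\qquad V=\chi(y)\big(F\cdot y+\tfrac12y\cdot\mathsf Ky\big).$$
On the support of $V$ we have $R\omega\simeq U^{\rho-1/2}$. Thus by \eqref{der}, $V$ has size $v$ in the region $R^{\rho-1}\le v$.

We have $Aw=e^{ip\cdot y}f(E+X)g$, where $X=2\Lambda+H\ge-E$. For real $X\ge-E$, the remainder in the Taylor expansion of $f(E+X)$ to second order is at most $CE^{\rho-3}|X|^3$. Moreover $\|X^3g\|\le C(Rb)^3$ and $\|(X^2-4\Lambda^2)g\|\le CRb^3$, because each factor $y$ or $D_y$ costs at most $Cb$, and $b\le R$. The spectral theorem gives
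$$\big\|\big(f(E+X)-f(E)-\omega\Lambda-Q\big)g\big\|\le CR^{2\rho-3}b^3=CR^{-1-\frac54(1-\rho)} .$$
On the other hand, $i\partial_tw=e^{ip\cdot y}(i\partial_t+p\cdot\dot q-\dot p\cdot y+\dot q\cdot D_y)g$. The terms which are linear in $(y,D_y)$ cancel by \eqref{traj}, and the scalar and quadratic ones by \eqref{gauss}. The cutoff $\chi$ produces an error $O(e^{-cb^2})$. Therefore
$$\|(i\partial_t-A-V)w\|+\|\un_{\{|y|\ge1\}}w\|\le CR^{-1-\frac54(1-\rho)} .$$
Multiplying $V$ and $w$ by a smooth function of $t$ which passes from $0$ to $1$ on a late unit interval, we obtain $V_v$ and $w_v$, with $M=2$.

For the periodic statement, keep $w_v$ and take the potential $\sum_{k\in\Z}V_v(t+4k/v,x)$. Its terms are supported in the disjoint annuli $\big||x|-vt-4k\big|<1$, so it has size $v$. Those with $k\ne0$ vanish for $|y|\le1$, so \eqref{w2} still holds. \qed

\subsection{The case $\tau>1/2$: transfer between two eigenfunctions}\label{transfer}
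We now climb a sequence of eigenfunctions by resonant pulses. Successive resonant transfers are also used in \cite{Ch}, with amplitudes which tend to zero. Here all the pulses must have the same strength and duration, and the errors must still be summable.

A \emph{ladder} consists of the following data, for all large integers $j$: an integer $n_j$, a normalized $e_j\in L^2_{n_j}$ with $Ae_j=E_je_j$, a smooth function $b_j=b_j^0(r)e^{ik_j\vartheta}$, and a finite set of indices $\NN_j\ni j$. Here $k_j=n_{j+1}-n_j$. We put $\Omega_j=E_{j+1}-E_j$, we denote by $(\delta_i)$ the canonical basis of $\Z^{\NN_j}$, and for $q\in\Z^{\NN_j}$ we set
$$m_q=n_j+\sum_iq_ik_i,\qquad\Lambda_q=E_j+\sum_iq_i\Omega_i,\qquad|q|=\sum_i|q_i| .$$
We require the two following conditions, for some $0<\gamma\le1$ and $J=\lceil5/\gamma\rceil$.
\begin{itemize}
\item[(L1)] We have $\la b_je_j,e_{j+1}\ra=1$. On the support of $b_j$, we have $U^\theta\simeq j$, $|\Omega_j|\le CU^{\rho-\theta}$ and $|\partial^\alpha b_j|\le C_\alpha U^{|\alpha|(1/2-\theta)}$.
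\item[(L2)] We have $\#\NN_j\le j^{\gamma/3}$. For $|q|\le J+1$, the restriction of $A$ to $L^2_{m_q}$ has no eigenvalue within distance $j^\gamma$ of $\Lambda_q$, except for $\Lambda_q$ itself when $q\in\{0,\delta_j\}$, and this eigenvalue is simple.
\end{itemize}
Fix a real $\psi\in\mathcal C_c^\infty(0,1/2)$ with integral $1$. For $z_i\in\C$, define the pulses
$$W_i(t,x)=2\,\mathrm{Re}\big(f_i(t)e^{-it\Omega_i}b_i(x)\big),\qquad f_i(t)=v\Big(\frac\pi4\psi(vt)+z_i\,\psi\big(vt-\tfrac12\big)\Big).$$
They are supported in $\{0<t<1/v\}$, and by (L1) they have size $v$ if $|z_i|\le1$.

\begin{prop}\label{pulse}
Given a ladder and $0<v\le1/4$, there exist $j_v$ and numbers $|z_i|\le1$ such that the following holds. For each $j\ge j_v$ there are $w^j\in\mathcal C^\infty([0,1/v];D(A))$ and $\kappa_j\in\C$ with
\begin{equation}\label{err}
\Big\|\Big(i\partial_t-A-\sum_{i\in\NN_j}W_i\Big)w^j\Big\|\le Cj^{-3},
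\end{equation}
$w^j=e^{-itA}e_j$ near $t=0$, and $w^j=\kappa_je^{-i(t-1/v)A}e_{j+1}$ near $t=1/v$.
\end{prop}

\begin{proof}
We reduce to a system of size two by an expansion of adiabatic type (compare \cite{Nen}), and then we adjust the $z_i$.\medskip

$\bullet$ \emph{Reduction.} Let $\mathcal X$ be the space of families $\Psi=(\Psi_q)_{q\in\Z^{\NN_j}}$ with $\Psi_q\in L^2_{m_q}$, normed by $\sum_q\|\Psi_q\|$. Set
$$(K\Psi)_q=(A-\Lambda_q)\Psi_q,\qquad(B(t)\Psi)_q=\sum_{i\in\NN_j}\big(f_ib_i\Psi_{q-\delta_i}+\overline{f_ib_i}\,\Psi_{q+\delta_i}\big).$$
We look for $w^j=\sum_qe^{-it\Lambda_q}\Psi_q(t)$. The left-hand side of \eqref{err} is then at most $\|(i\partial_t-K-B)\Psi\|_{\mathcal X}$.

Let $Y_0:\C^2\to\mathcal X$ send $(c_1,c_2)$ to the family equal to $c_1e_j$ at $q=0$, to $c_2e_{j+1}$ at $q=\delta_j$, and to $0$ elsewhere. Let $Y_0^*\Psi=(\la\Psi_0,e_j\ra,\la\Psi_{\delta_j},e_{j+1}\ra)$ and $Q=1-Y_0Y_0^*$. By (L2), $K^{-1}$ is defined, with norm at most $j^{-\gamma}$, on the elements of $Q\mathcal X$ supported in $\{|q|\le J+1\}$. Moreover $B$ and its time derivatives are $O(j^{\gamma/3})$. For $0\le p<J$, define
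\begin{equation}\label{rec}
Y_{p+1}=K^{-1}\Big(i\dot Y_p-QBY_p+\sum_{a=1}^pY_aY_0^*BY_{p-a}\Big).
\end{equation}
By induction, for $p\geq1$, the range of $Y_p$ lies in $Q\mathcal X$ and is supported in $\{|q|\le p+1\}$, the map $Y_p$ vanishes near $t=0$ and $t=1/v$, and it is $O(j^{-2p\gamma/3})$ together with each time derivative.

Put $Y=Y_0+\dots+Y_J$ and $\Psi=Yc$, where
$$i\dot c=Y_0^*BYc,\qquad c(0)=(1,0).$$
By (L1),
\begin{equation}\label{two}
Y_0^*BY=\begin{pmatrix}0&\overline{f_j}\\f_j&0\end{pmatrix}+O(j^{-\gamma/3}),
\end{equation}
so that $|c|\le2$ on $[0,1/v]$ for large $j$. Using $KY_0=0$ and \eqref{rec}, we get
$$(i\partial_t-K-B)\Psi=\Big(i\dot Y_J-QBY_J+\sum_{\substack{1\le a\le J,\ 0\le a'\le J\\a+a'\ge J}}Y_aY_0^*BY_{a'}\Big)c=O\big(j^{(1-2J)\gamma/3}\big),$$
which gives \eqref{err}.\medskip

$\bullet$ \emph{Choice of the $z_i$.} It remains to achieve $c_1(1/v)=0$ for all large $j$. Without the remainder in \eqref{two}, the system is solved explicitly and gives $c_1(1/v)=\Phi(z_j)$, where
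$$\Phi(\sigma e^{i\alpha})=2^{-1/2}\big(\cos\sigma-e^{-i\alpha}\sin\sigma\big).$$
At $(\sigma,\alpha)=(\pi/4,0)$ we have $\Phi=0$, $\partial_\sigma\Phi=-1$ and $\partial_\alpha\Phi=i/2$. So $\Phi$ has a continuous local inverse on a small closed disc $\mathcal D$ centered at $0$. Take $z_i=\Phi^{-1}(\zeta_i)$ with $\zeta_i\in\mathcal D$, and $\zeta_i=0$ for $i<j_v$. For the true system,
$$c_1(1/v)=\zeta_j+h_j(\zeta),\qquad|h_j|\le C_vj^{-\gamma/3},$$
where $h_j$ is a continuous function of finitely many $\zeta_i$. If $j_v$ is large, $\zeta\mapsto(-h_j(\zeta))_{j\ge j_v}$ maps the compact convex set $\prod_{j\ge j_v}\mathcal D$ continuously into itself. The Schauder--Tychonoff theorem provides a fixed point, which is the required choice.
\end{proof}

By \eqref{duh}, we have $\|w^j(t)\|=1+O(j^{-3}/v)$, and the same holds for $|\kappa_j|$. Increasing $j_v$, we can define $\kappa=\prod_{j\ge j_v}|\kappa_j|^{-1}$ and
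\begin{equation}\label{glue}
w_v(t)=\kappa\,\kappa_{j_v}\cdots\kappa_{j-1}\,w^j(t-j/v)\quad\text{for }j\le vt\le j+1,\ j\ge j_v .
\end{equation}
This function is smooth in time and $\|w_v(t)\|\to1$. We extend it smoothly to $\R$, by $0$ for $t\le0$. When $\NN_j=\{j\}$, we take
\begin{equation}\label{gluV}
V_v(t)=\sum_{j\ge j_v}W_j(t-j/v).
\end{equation}
Then \eqref{w1} and \eqref{w2} hold, except possibly for the bound on $\un_{\A_v(t)^c}w_v$. It remains to construct ladders and to prove this bound.

\subsection{Proof of Theorem~\ref{wave} in case (I), $\tau>1/2$}
Let $\lambda(y)=(2y+3)^\rho$, where now $\rho>1$. For $m\ge0$, the eigenvalues of $A$ in $L^2_m$ are simple and equal to $\lambda(m+2\nu)$, $\nu\in\N$. The eigenfunctions are $r^me^{im\vartheta}L^{(m)}_\nu(r^2)e^{-r^2/2}$, where $L_\nu^{(m)}$ is the Laguerre polynomial. For $\nu=0$ we get the special Hermite functions
$$\varphi_m=(\pi m!)^{-1/2}r^me^{im\vartheta}e^{-r^2/2}.$$
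We take $e_j=\varphi_{n_j}$, for integers $n_j\in[j^2,j^2+j]$ to be chosen.\medskip

$\bullet$ \emph{Condition} (L1). Fix a nonzero $0\le\chi\in\mathcal C_c^\infty(-1,1)$, and let $b_j=\beta_j^{-1}\chi(r-j)e^{ik_j\vartheta}$, where $\beta_j=\int\chi(r-j)|e_j||e_{j+1}|\,dx$. By Stirling's formula, $2\pi r|\varphi_n|^2\sim\sqrt{2/\pi}\,e^{-2(r-\sqrt n)^2}$ when $r-\sqrt n$ is bounded, so $\beta_j\simeq1$. Since $k_j=O(j)$ and $\Omega_j=O(j^{2\rho-1})$, condition (L1) holds.\medskip

$\bullet$ \emph{Condition} (L2). Let $\gamma=\min(1,\rho-1)$, $\sigma=\gamma/(16(J+2))$ and
\begin{equation}\label{Nj}
\NN_j=\{i\in j+2\Z:\ |i-j|\le j^\sigma\}.
\end{equation}
Since $\lambda'(j^2)\ge cj^{2\gamma}$, it is enough to avoid, for all large $j$, the event
$$\mathcal B_j:\quad\dist\big(\lambda^{-1}(\Lambda_q),\Z\big)\le j^{-\gamma/2}\ \text{ for some }q\notin\{0,\delta_j\}\text{ with }|q|\le J+1 .$$
Choose the $n_i$ at random, independently and uniformly. The pairs $\{i,i+1\}$, $i\in\NN_j$, are disjoint. Therefore, if $q\notin\{0,\delta_j\}$ and $\Lambda_q$ is written as an integer combination of the $\lambda(n_i)$, some coefficient $a$ is negative. Let $y$ be the corresponding variable $n_i$, freeze the others, and set $F(y)=\lambda^{-1}(\Lambda_q)$. Then $F=j^2+O(j)$, $y=j^2+O(j^{1+\sigma})$, and
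$$F'=\frac{a\lambda'(y)}{\lambda'(F)}=a+O(j^{\sigma-1}),\qquad F''=\frac{a\lambda''(y)-\lambda''(F)F'^2}{\lambda'(F)}\le-cj^{-2}.$$
So $F(y)-ay$ ranges over an interval of length $O(j^\sigma)$. By concavity, it is within $j^{-\gamma/2}$ of a given integer on at most two intervals of length $O(j^{1-\gamma/4})$. There are $O(j^{\sigma(J+1)})$ values of $q$, hence for large $j$
$$\mathbb P(\mathcal B_j)\le Cj^{\sigma(J+2)-\gamma/4}\le j^{-\gamma/8}.$$
Moreover $\mathcal B_j$ is independent of the family of the $\mathcal B_{j'}$ with $|j'-j|>3j^\sigma$. By the Lov\'asz local lemma \cite[Lemma~5.1.1]{AS}, any finite family of these events can be avoided as soon as there are $x_j\in[0,1)$ with
$$\mathbb P(\mathcal B_j)\le x_j\prod_{|j'-j|\le3j^\sigma}(1-x_{j'}).$$
As $\sigma<\gamma/8$, this holds with $x_j=2j^{-\gamma/8}$ when we keep only the large $j$. Each $n_i$ takes finitely many values, so a diagonal argument gives a sequence which avoids all these events. This proves (L2) for the sets \eqref{Nj}, and a fortiori for $\NN_j=\{j\}$.\medskip

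$\bullet$ \emph{Localization.} Let $G=P-1-2L=(D_1+x_2)^2+(D_2-x_1)^2$. It acts as $4\nu+2$ on the $\nu$-th eigenfunction in $L^2_m$, $m\geq0$. The space $D(G^p)$ is described by the products of at most $2p$ factors $D_1+x_2$, $D_2-x_1$. Since the $b_i$ have uniformly bounded derivatives, $b_i$ and $\overline{b_i}$ are uniformly bounded on it. In addition, $G$ commutes with $K$ and $Q$. Hence the bounds on \eqref{rec} also hold for the norm $\sum_q\|G^p\Psi_q\|$, and this quantity is at most $C_p$.

By the three-term recurrence of the Laguerre polynomials, the matrix of $r^2-m$ in the orthonormal eigenbasis of $L^2_m$ is tridiagonal, with entries $2\nu+1$ and $-\sqrt{(\nu+1)(m+\nu+1)}$. For $m\ge1$ these are $O(\sqrt m\,(\nu+1))$, so that
$$\|(r-\sqrt m)^pu\|\le m^{-p/2}\|(r^2-m)^pu\|\le C_p\|G^pu\|,\qquad u\in L^2_m .$$
Since $\sqrt{m_q}=j+O(1)$, we conclude that
\begin{equation}\label{loc}
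\|(r-j)^pw^j\|\le C_p\quad\text{for all }p\in\N .
\end{equation}
With $\NN_j=\{j\}$, this completes the proof of \eqref{w2} for the pair \eqref{glue}--\eqref{gluV}.\medskip

$\bullet$ \emph{The periodic potential.} Apply Proposition~\ref{pulse} with the sets \eqref{Nj}, define $w_v$ by \eqref{glue}, and let
$$V_v(t)=\sum_{i\ge j_v}\ \sum_{j\in i+2\Z}W_i(t-j/v).$$
This potential is $2/v$-periodic. Its terms have disjoint supports, so it has size $v$. For $j\le vt\le j+1$ and $j$ large, it coincides with $\sum_{i\in\NN_j}W_i(t-j/v)$ on $\{|r-j|\le j^\sigma-1\}$. Hence \eqref{w2} follows from \eqref{err} and \eqref{loc}. \qed

\subsection{Proof of Theorem~\ref{wave} in case (II)}
Let $\mu=2l/(l+1)\in(1,2)$. For $n\geq1$, put $h=(n^2-1/4)^{-1/2}$. The change of variable $r=h^{-1/(l+1)}y$ shows that the restriction of $P$ to $L^2_n$ is unitarily equivalent to
$$1+h^{-\mu}\big(-h^2\partial_y^2+\mathcal V(y)\big)\quad\text{on }L^2(0,\infty),\qquad\mathcal V(y)=y^{-2}+y^{2l}.$$
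The well $\mathcal V$ is strictly convex. Its action $\mathcal I(e)=\pi^{-1}\int(e-\mathcal V)_+^{1/2}dy$ is an increasing diffeomorphism from $(\min\mathcal V,\infty)$ onto $(0,\infty)$. Let $e_*=\mathcal I^{-1}(1)$ and $p_*=(e_*-\mathcal V)^{1/2}$.

We use two classical facts about $-h^2\partial_y^2+\mathcal V$ as $h\to0$. They can be found in \cite[Section~4]{Ya} for a well on the line, to which our case reduces by Agmon estimates.
\begin{itemize}
\item[(F1)] Near $e_*$, the eigenvalues are simple and of the form $e=\mathcal I^{-1}(h(\nu+\frac12))+O(h^2)$, with exactly one for each integer $\nu$ such that $h\nu$ is near $1$.
\item[(F2)] If $e\to e_*$, the normalized real eigenfunction equals $c_*p_*^{-1/2}\cos S+o(1)$, locally uniformly in $\{\mathcal V<e_*\}$. Here $c_*>0$ is a constant and $S$ is a primitive of $h^{-1}(e-\mathcal V)^{1/2}$.
\end{itemize}
Set $I(E,n)=n\,\mathcal I(En^{-\mu})-\frac12$. Since $h=n^{-1}(1+O(n^{-2}))$ and $\mu<2$, fact (F1) shows that the eigenvalues of $P$ in $L^2_n$ with $En^{-\mu}$ near $e_*$ are, up to $O(1)$, the solutions to $I(E,n)\in\Z$. In this region $\partial_EI\simeq n^{1-\mu}$. The solution to $I(E,n)=n$ is
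$$\lambda(n)=n^\mu\,\mathcal I^{-1}\Big(1+\frac1{2n}\Big),\qquad\text{with}\quad\lambda'(n)\sim\mu e_*n^{\mu-1},\quad\lambda''(n)\simeq n^{\mu-2}.$$

Let $a=1/(\mu\theta)$. Then $a\mu>2$, and in particular $a>1$. We will choose integers $n_j$ in $I_j=[j^a,j^a+j^{a-1}]$, so that $k_j\simeq j^{a-1}$. We take for $e_j\in L^2_{n_j}$ the eigenfunction with $\nu=n_j$ and real radial part, so that $E_j=\lambda(n_j)+O(1)\simeq j^{1/\theta}$. We set $\NN_j=\{j\}$.\medskip

$\bullet$ \emph{Condition} (L2). Let $\gamma=\frac13\min\big(1,a(\mu-1),a\mu-2\big)$ and $\eta=j^{-\gamma}\min(1,j^{a-2})$. Assume that $n=n_j$ has been chosen. For $z\in I_{j+1}$ and an integer $q\notin\{0,1\}$ with $|q|\le J+1$, put
$$m=n+q(z-n),\qquad d=\lambda(n)+q\big(\lambda(z)-\lambda(n)\big)-\lambda(m),$$
$$G_q(z)=I\big(\lambda(m)+d,m\big)-m=d\int_0^1\partial_EI\big(\lambda(m)+\sigma d,m\big)\,d\sigma .$$
We have $d=O(j^{2a-2}n^{\mu-2})$, and $-\partial_zd=q(\lambda'(m)-\lambda'(z))\simeq j^{a-1}n^{\mu-2}$ because $q(q-1)>0$. The last integral is $\simeq n^{1-\mu}$, and its derivative in $z$ is $O(n^{-\mu})$. Hence $-G_q'\simeq1/j$. The number of integers $z\in I_{j+1}$ with $\dist(G_q(z),\Z)\le\eta$ is thus at most
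$$C(1+j^{a-2})(1+j\eta)=o(j^{a-1}).$$
For large $j$, we can therefore choose $n_{j+1}=z$ such that $\dist(G_q(z),\Z)>\eta$ for all these $q$. The distance from $\Lambda_q$ to the spectrum of $P$ in $L^2_{m_q}$ is then at least $c\eta n^{\mu-1}-C\ge cj^{2\gamma}-C\ge j^\gamma$. For $q\in\{0,1\}$, we simply use that the eigenvalues are spaced by $\simeq n^{\mu-1}$.\medskip

$\bullet$ \emph{Condition} (L1). Let $S_j(r)$ be the phase of $e_j$ given by (F2), so that
$$(\partial_rS_j)^2=E_j-U-(n_j^2-1/4)r^{-2}.$$
Use the variable $y=r\,n_j^{-1/(l+1)}$. Fix a compact interval $\mathcal Y\subset\{\mathcal V<e_*\}$ on which $\mu e_*-2y^{-2}\ne0$. Since $\Omega_j\sim\mu e_*k_jn_j^{\mu-1}$, we have, in $\mathcal C^\infty(\mathcal Y)$,
\begin{equation}\label{phase}
n_j^{-1}\partial_yS_j\longrightarrow p_*,\qquad k_j^{-1}\partial_y(S_{j+1}-S_j)\longrightarrow\frac{\mu e_*-2y^{-2}}{2p_*}.
\end{equation}
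Fix a nonzero smooth $\chi\ge0$ supported in $\mathcal Y$, and let $\tilde b_j=\chi(y)e^{i(S_{j+1}-S_j)}e^{ik_j\vartheta}$. By (F2),
$$\beta_j:=\la\tilde b_je_j,e_{j+1}\ra=\frac{c_*^2}4\int\frac\chi{p_*}\big(1+e^{2iS_{j+1}}\big)\big(1+e^{-2iS_j}\big)dy+o(1).$$
By \eqref{phase} and $k_j\to\infty$, the three oscillating terms tend to $0$. So $\beta_j$ has a positive limit, and we set $b_j=\tilde b_j/\beta_j$. On its support, $U\simeq j^{1/\theta}$ and $\Omega_j\simeq j^{1/\theta-1}\simeq U^{1-\theta}$. Each derivative of $b_j$ costs a factor $k_j/r\simeq j^{1/(2\theta)-1}\simeq U^{1/2-\theta}$. This is (L1).\medskip

$\bullet$ \emph{Localization.} For $|q|\le J+1$ we have $m_q\sim n_j$ and $\Lambda_q\sim e_*n_j^\mu$. If $M$ is large, there are thus radial cutoffs $0\le\chi_j\le1$ with uniformly bounded gradients, equal to $1$ outside $\A_v(t)$ for $j\le vt\le j+1$, and supported in $\{m_q^2r^{-2}+U\ge2\Lambda_q\}$. Since $\#\NN_j=1$, formula \eqref{rec} shows that $\Psi_q$ and $(P-\Lambda_q)\Psi_q$ are $O(1)$ in $L^2$. Then \eqref{ims} gives $\Lambda_q\|\chi_j\Psi_q\|^2\le C$, whence $\|\chi_jw^j\|\le Cj^{-1/(2\theta)}$. As $\theta<1/2$, this completes the proof of \eqref{w2}. \qed

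\section{From one solution to all solutions: proof of Theorem~\ref{all}}\label{S4}

We launch a sequence of slower and slower waves. If a part of a solution lags behind the first waves, Lemma~\ref{control} allows us to load it on a new one. Baire's theorem provides a potential for which no such gain is possible, and this potential is expelling.

\subsection{Schedules}
For $n\ge1$ let $v_n=\eps(4M^2)^{-n}$. Write $V_n,w_n,\A_n$ for the objects of \eqref{w1}--\eqref{w2} with $v=v_n$, and $r_n(t)$ for the sum of the two norms estimated in \eqref{w2}. Observe that
\begin{equation}\label{disj}
\A_j(t-d)\cap\A_n(t-d')=\emptyset\qquad\text{if }j<n\text{ and }d\le d' .
\end{equation}
Consider sequences $\xi=(W_n,d_n,T_n)_{n\ge1}$, where $W_n\in\mathcal W_{v_n}$ is supported in $\{t<0\}$, the delays satisfy $0\le d_1\le d_2\le\cdots$, and $T_n\in[0,\infty]$. Put
$$Z_n(t)=(W_n+V_n)(t-d_n),\qquad\tilde w_n(t)=w_n(t-d_n).$$
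We call $\xi$ a \emph{schedule} if, for all $n$,
\begin{equation}\label{sched}
Z_n(t)=0\ \text{ for }t\le n,\qquad\int_\R\|Z_n\tilde w_j\|\,dt\le2^{-n}\ \text{ for }j<n .
\end{equation}
Given the first $n-1$ triples and $W_n$, these conditions hold for all large $d_n$. Indeed, $Z_n$ is then supported in late times and outside $\A_j(t-d_j)$, and $r_j$ is integrable. The schedules thus form a nonempty closed subset of a countable product of discrete spaces, hence a complete metric space.

Fix a smooth $0\le\zeta\le1$, equal to $1$ on $[-\infty,0]$ and to $0$ on $[1,\infty)$, and set
$$V^\xi(t)=\sum_{n\ge1}\zeta(t-T_n)Z_n(t).$$
Thus $T_n$ is the time at which the $n$-th wave is switched off. The sum is locally finite, so $V^\xi$ is compactly supported in $x$, locally uniformly in $t$. It has size $\eps$, because $\sum v_n\le\eps$.

If $T_j=\infty$, then $\|(i\partial_t-A-V^\xi)\tilde w_j\|$ is bounded by
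$$R_j^\xi(t)=r_j(t-d_j)+\sum_{n\ne j}\|Z_n(t)\tilde w_j(t)\| .$$
This function is integrable, by \eqref{disj} for $n<j$ and by \eqref{sched} for $n>j$. We can thus define
$$u_j^\xi=\lim_{t\to+\infty}\U_{V^\xi}(0,t)\tilde w_j(t).$$
If $T_j<\infty$ we set $u_j^\xi=0$.

Let $\xi,\xi'$ be schedules with $T_j=T_j'=\infty$. Assume that they have the same $(W_n,d_n)$ for $n<N$, where $N>j$, and that $V^\xi=V^{\xi'}$ for $t\le T$. Then \eqref{duh} and \eqref{sched} give
\begin{equation}\label{stab}
\|u_j^{\xi'}-u_j^\xi\|\le2\int_T^\infty R_j^\xi\,dt+2^{1-N}.
\end{equation}
In particular $\xi\mapsto u_j^\xi$ is continuous. For $f\in L^2$, the function
$$\Delta_f(\xi)=\dist\big(f,\ \mathrm{span}\{u_j^\xi:\ j\ge1\}\big)$$
is an infimum of continuous functions, hence is upper semicontinuous. Its points of continuity therefore form a residual set. Since $\Delta_f$ is $1$-Lipschitz in $f$ and $L^2$ is separable, there is a schedule $\xi$ at which all the functions $\Delta_f$ are continuous. We fix it, and we write $\U=\U_{V^\xi}$.

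\subsection{Capture of the slow part}
Let $f\in L^2$ and $\eta>0$. Choose $n$ so large that:
\begin{itemize}
\item $\Delta_f(\xi')\ge\Delta_f(\xi)-\eta$ whenever $\xi'$ and $\xi$ have the same first $n$ triples;
\item $f=\sum_{j\le n}a_ju_j^\xi+h$ with $\|h\|\le\Delta_f(\xi)+\eta$.
\end{itemize}
Let $c=v_n/(8M)$ and $g_T=\Pi_{cT}\,\U(T,0)h$. Below, $o(1)$ refers to $T\to+\infty$. By \eqref{w2} and Lemma~\ref{basic}$(iii)$, we have $\Pi_{cT}\,\U(T,0)f=g_T+o(1)$. We claim that
\begin{equation}\label{claim}
\limsup_{T\to+\infty}\|g_T\|^2\le4\eta\,(\|f\|+\eta).
\end{equation}

For large $T$, fix an integer $N\ge T+1$ and define a schedule $\xi'$ as follows. Keep the first $n$ triples. For $n<j<N$, replace $T_j$ by $\min(T_j,T)$. The $N$-th triple will be $(W,d,\infty)$, with $W$ and $d$ chosen below. For $j>N$ take $W_j'=0$, $T'_j=0$ and $d'_j$ large. Then
$$V^{\xi'}(t)=V^T(t)+(W+V_N)(t-d),$$
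where $V^T$ does not depend on $(W,d)$, and $V^{\xi'}=V^\xi$ for $t\le T$. For $t\ge T+1$, the potential $V^T(t)$ is a sum of some of the $V_j(t-d_j)$ with $j\le n$. It is thus supported in $\{U^\theta\ge4ct\}$.

We now follow the solution $u(t)=\U_{V^{\xi'}}(t,T)g_T$.\medskip

$\bullet$ \emph{Switching off.} Let $g'=\Pi_{2cT}\,u(T+1)$, which does not depend on $(W,d)$. By Lemma~\ref{basic}$(ii)$, for every $k\ge1$,
$$\|u(T+1)-g'\|\le\Big(\frac{cT+C_k}{2cT}\Big)^{k/\theta}\|g_T\| .$$
As $k$ is arbitrary, $u(T+1)=g'+o(1)$.\medskip

$\bullet$ \emph{Choice of $W$ and $d$.} The vector $u_\infty=\lim_{t\to+\infty}\U_{V_N}(0,t)w_N(t)$ has norm $1$. By Lemma~\ref{control}, there is $W\in\mathcal W_{v_N}$, supported in some $\{-t_0<t<0\}$, such that
$$y(t):=\|g'\|\,\U_{W+V_N}(t,0)u_\infty\qquad\text{satisfies}\qquad\|y(-t_0)-g'\|\le1/T .$$
Next, choose $t_1>0$ such that
$$\big\|y(t_1)-\|g'\|w_N(t_1)\big\|+\int_{t_1}^\infty r_N\,dt\le1/T .$$
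Finally, choose $d\ge\max(d_{N-1},N+t_0)$ such that \eqref{sched} holds and
\begin{equation}\label{choiced}
\|e^{-i(d-t_0-T-1)A}g'-g'\|+\int_{-t_0}^{t_1}\|V^T(t+d)y(t)\|\,dt\le1/T .
\end{equation}
This is possible. The first term is small for some arbitrarily large $d$, because $e^{-itA}g'$ is almost periodic. The second one tends to $0$ as $d\to\infty$, because the support of $V^T(t)$ goes to infinity.\medskip

$\bullet$ \emph{Comparison.} For $t\ge T+1$, Lemma~\ref{basic}$(iii)$ with $R=2ct$ gives
$$\|V^T(t)e^{-i(t-T-1)A}g'\|\le Ct^{-2},$$
with $C$ independent of $T$. By \eqref{duh} and \eqref{choiced}, we get $u(d-t_0)=y(-t_0)+o(1)$. Using them once more, we get $u(d+t_1)=\|g'\|w_N(t_1)+o(1)$. For $t\ge d+t_1$, the potential $V^T(t)$ vanishes on $\A_N(t-d)$ by \eqref{disj}, so that $w_N(t-d)$ solves the equation with an error at most $Cr_N(t-d)$. Hence $u(t)=\|g'\|w_N(t-d)+o(1)$, uniformly in $t\ge d+t_1$. In other words,
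\begin{equation}\label{caught}
\U(0,T)g_T=\|g'\|\,u_N^{\xi'}+o(1).
\end{equation}

$\bullet$ \emph{Conclusion.} By \eqref{stab}, $u_j^{\xi'}=u_j^\xi+o(1)$ for $j\le n$. Together with \eqref{caught} and the choice of $n$, this yields
$$\|h\|-2\eta\le\Delta_f(\xi')\le\|h-\U(0,T)g_T\|+o(1)=\big(\|h\|^2-\|g_T\|^2\big)^{1/2}+o(1).$$
Therefore $\limsup\|g_T\|^2\le4\eta\|h\|$, and \eqref{claim} follows.

Since $\eta$ is arbitrary, \eqref{esc} holds for $V^\xi$ as $t\to+\infty$. Now $V^\xi=0$ for $t\le1$, so $V(t)=V^\xi(|t|)$ is smooth. As $A$ commutes with complex conjugation, $\U_V(-t,0)f=\overline{\U_V(t,0)\bar f}$. Hence $V$ is expelling. \qed

\section{Proof of Theorems~\ref{main} and~\ref{per}}\label{S5}

\subsection{Definition of the potential}
For $\tau\ne1/2$ we take the potential of Theorem~\ref{all}. For $\tau=1/2$, denote by $V_0$ the potential \eqref{expl}, and let $V=\chi(x/\la t\ra^2)V_0$, where $\chi\in\mathcal C_c^\infty(\R^2)$ is real and equal to $1$ near $0$. It has size $\eps$. Let $f\in\mathscr S$ and $u(t)=\U_V(t,0)f$. By Lemma~\ref{basic}$(ii)$,
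$$\|(V-V_0)u(t)\|\le C\la t\ra^{-4}\|Pu(t)\|\le C\la t\ra^{-2}.$$
By \eqref{duh}, $u$ is asymptotic in $L^2$, in each time direction, to a solution of the equation with potential $V_0$. Theorem~\ref{half} then shows that $V$ is expelling.

\subsection{Verification of Assumption~\ref{ass}}
The symmetry holds because $V$ is real, and the uniform bounds are those of Lemma~\ref{basic}$(i)$. Locally in time, $V$ is a smooth function with fixed compact support in $x$. This gives the continuity and the differentiability in operator norm. Item $(i)$ of Theorem~\ref{main} is proved.

\subsection{End of the proofs}
Let $V$ be any potential of size $\eps$. It is bounded and strongly continuous on $\HH^s$, so the Dyson series gives global well-posedness. By Lemma~\ref{basic}$(ii)$, the norm of $\U_V(t,0)$ on $D(P^N)$ is at most $C_N\la\eps t\ra^{N/\theta}$. We interpolate with the conservation of the $L^2$ norm. Since $\HH^s=D(P^{\rho s/2})$ and $\rho/\theta=1/(1-\tau)$, this gives item $(ii)$ in both theorems.

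For the lower bounds, we use
\begin{equation}\label{cheb}
\|u(t)\|_{\HH^s}\ge\|u_0\|,\qquad\|u(t)\|_{\HH^s}\ge(c|t|)^{\frac s{2(1-\tau)}}\,\|(1-\Pi_{c|t|})u(t)\| .
\end{equation}
If $V$ is expelling and $u_0\ne0$, there is $c>0$ such that the last norm exceeds $\|u_0\|/2$ for large $|t|$. This proves item $(iii)$ of Theorem~\ref{main}. By Theorem~\ref{half}, it also proves Theorem~\ref{per} for $\tau=1/2$.

For Theorem~\ref{per} with $\tau\ne1/2$, take the periodic pair $(V,w)$ of Theorem~\ref{wave} with $v=\eps/4$. The vector $u_*=\lim_{t\to+\infty}\U_V(0,t)w(t)$ has norm $1$, and $\la u(t),w(t)\ra\to\la u_0,u_*\ra$. For $c=v/(2M)$, we have $\Pi_{ct}w(t)\to0$ by \eqref{w2} and Lemma~\ref{basic}$(iii)$. Hence
$$\liminf_{t\to+\infty}\|(1-\Pi_{ct})u(t)\|\ge|\la u_0,u_*\ra|,$$
and we conclude with \eqref{cheb}. \qed

\appendix

\section{On time-periodic perturbations}\label{AA}

We first show that periodicity and continuity in operator norm prevent maximal growth.

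\begin{prop}\label{nogo}
Let $0<\tau<1$, and let $\LL$ be time-periodic and satisfy Assumption~\ref{ass}. Then every solution to $i\partial_tu=(A+\LL(t))u$ with $u(0)\in\HH^2$ satisfies $\|u(t)\|_{\HH^1}=o\big(|t|^{\frac1{2(1-\tau)}}\big)$ as $|t|\to\infty$.
\end{prop}

\begin{proof}
Assume $\|u\|=1$ and let $\eta>0$. The map $t\mapsto[\LL(t),A]A^{-\tau}$ is uniformly continuous. Hence there is a regularization $\LL_\eta$ of $\LL$, by convolution in time, such that $B=[\LL-\LL_\eta,A]$ satisfies $\|BA^{-\tau}\|_{\mathcal L(L^2)}\le\eta$. Since $B$ is skew-symmetric, interpolation gives
$$|\la Bu,u\ra|\le\eta\|u\|_{\HH^\tau}^2\le\eta\|u\|_{\HH^1}^{2\tau}.$$
Let $\mathcal E=\la(A+\LL_\eta+C)u,u\ra$, with $C$ such that $\mathcal E\ge\|u\|_{\HH^1}^2$. Then
$$|\dot{\mathcal E}|=\big|\big\la(\partial_t\LL_\eta+iB+i[\LL,\LL_\eta])u,u\big\ra\big|\le C_\eta+\eta\,\mathcal E^\tau .$$
As $\tau>0$, the right-hand side is at most $2\eta\,\mathcal E^\tau$ when $\mathcal E$ is large. So $\limsup\mathcal E^{1-\tau}/|t|\le2\eta$, and $\eta$ is arbitrary.
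\end{proof}

\begin{rem}\label{nonlocal}
Consider case (I) on the Bargmann--Fock space, which is spanned by the $\varphi_n$. There, a strongly continuous periodic perturbation can make all the solutions grow. We use the conjugation by $e^{itA}$ of \cite{Ma1,T}. Write $n=j^2+m$ with $0\le m\le2j$, and let $n^+=(j+1)^2+m$. Let $B_0$ (resp.\ $B_1$) exchange $\varphi_n$ and $\varphi_{n^+}$ when $j$ is even (resp.\ odd), and vanish on the unpaired vectors. With $\psi$ as in paragraph~\ref{transfer}, extend periodically
$$\LL(t)=\frac{\pi\eps}2\,e^{-itA}\big(\psi(\eps t)B_0+\psi(\eps t-\tfrac12)B_1\big)e^{itA},\qquad0\le t\le1/\eps .$$
The bounds of Assumption~\ref{ass} hold, because $n^+-n=O(\la n\ra^{1/2})$. The flow over one period permutes the $\varphi_n$ up to phases and preserves $m$. An even $j$ increases by $2$, and an odd $j$ becomes even after finitely many periods. So \eqref{esc} holds as $t\to+\infty$ for every $\varphi_n$, and hence on the whole space.
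\end{rem}

\section{Some technical results}\label{AB}

\begin{proof}[Proof of Lemma~\ref{basic}]
$(i)$ Say that an operator $T$ has order $m$ if $P^aTP^{-a-m}$ is bounded on $L^2$ for all $a\in\R$. Recall the classical elliptic estimates $\|U^a\partial^\beta u\|\le C\|P^{a+|\beta|/2}u\|$, $a\ge0$ (see \cite{He}). By the Leibniz rule, duality and interpolation, they imply that $\nabla$ has order $1/2$, and that a function $g$ with $|\partial^\alpha g|\le C_\alpha U^{m+|\alpha|/2}$, $m\ge0$, has order $m$.

Thus $\partial_t^kV$ has order $k(\rho-\theta)=k\rho\tau$, and $T=[P,V]=-2\nabla V\cdot\nabla-\Delta V$ has order $1-\theta$, with norms $O(\eps)$. Consequently $[P^N,V]$ has order $N-\theta$. This proves $(i)$ when $\rho$ is an integer.

Otherwise we are in case (I). By the Leibniz rule, it is enough to show that $[P^\sigma,V]$ has order $\sigma-1/2$ for $0<\sigma<1$. Let $R_\lambda=(P+\lambda)^{-1}$. From $P^\sigma=c_\sigma\int_0^\infty\lambda^{\sigma-1}PR_\lambda\,d\lambda$ we get
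$$[P^\sigma,V]=c_\sigma\int_0^\infty\lambda^\sigma R_\lambda TR_\lambda\,d\lambda=\sigma TP^{\sigma-1}-c_\sigma\int_0^\infty\lambda^\sigma R_\lambda[P,T]R_\lambda^2\,d\lambda .$$
The first term has order $\sigma-1/2$. The derivatives of $V$ are bounded, so $[P,T]$ has order $1$. Since $\|R_\lambda\|\,\|P^{3/2-\sigma}R_\lambda^2\|\le(1+\lambda)^{-3/2-\sigma}$, the last integral also has order $\sigma-1/2$.\medskip

$(ii)$ Let $u(t)=\U_V(t,t')f$. The function $P^Nu$ solves the same equation with the source term $[P^N,V]u$. Hence
$$\Big|\frac d{dt}\|P^Nu\|\Big|\le C\eps\|P^{N-\theta}u\|\le C\eps\|P^Nu\|^{1-\theta/N}\|f\|^{\theta/N},$$
and we integrate in time.\medskip

$(iii)$ We can assume $R\geq1$. Let $E=(2R)^{1/\theta}$, and let $\phi$ be a normalized eigenfunction of $P$ with eigenvalue $\Lambda\le R^{1/\theta}\le E/4$. If $\chi$ is supported in $\{U\ge E/2\}$, then \eqref{ims} gives $E\|\chi\phi\|^2\le4\|\phi\nabla\chi\|^2$. We apply this to $k$ nested cutoffs, functions of $U/E$, whose gradients are bounded since $|\nabla U|\le CU$. We obtain $\|\un_{\{U\ge E\}}\phi\|^2\le C_kE^{-k}$. The result follows, because $\Pi_R$ has rank $O(E^2)$.
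\end{proof}

\begin{proof}[Proof of Lemma~\ref{control}]
As in Nersesyan \cite{Ner}, we connect every state to the ground state with the help of a Lyapunov functional. Let $\mathcal G$ be the closure in the unitary group, for the strong topology, of the set of the propagators $\U_W(0,-t_0)$ allowed in the statement. By concatenation, $\mathcal G$ is stable under products. It contains $e^{-itA}$ for $t>0$. Since $A$ has a basis of eigenfunctions, $e^{-it_kA}\to1$ strongly along some sequence $t_k\to+\infty$, so $\mathcal G$ contains $e^{-itA}$ for all $t\in\R$.

Let $W=\psi_k(t)\chi_m(x)$. For large $N$ we have $W/N\in\mathcal W_v$, so $\mathcal G$ contains
$$e^{iA}\,\U_{W/N}(1,-1)\,e^{iA}=1-\frac iNB+O(N^{-2}),\qquad B=\int\psi_k(t)e^{itA}\chi_me^{-itA}dt .$$
Taking the $N$-th power and letting $N\to\infty$ gives $e^{-iB}\in\mathcal G$. Letting $k\to\infty$ gives $e^{-i\chi_m}\in\mathcal G$. By dominated convergence, $\mathcal G$ contains the multiplication by any measurable function of modulus $1$. It therefore contains the group $\Gamma$ generated by these multiplications and by the $e^{itA}$.

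Let $\phi_0>0$ be the normalized ground state of $P$, and write $A\phi_0=a_0\phi_0$. Since $\Gamma$ is a group of isometries, it is enough to prove that $\phi_0\in\overline{\Gamma f}$ for every unit vector $f\in D(P^{1/2})$. The functional
$$\mathcal Q(h)=\|P^{1/2}h\|^2-\la e^{-P}h,h\ra$$
has compact sublevel sets in $L^2$, so it attains its minimum on $\overline{\Gamma f}$. This set is stable under $h\mapsto|h|$. We have $\|\nabla|h|\|\le\|\nabla h\|$, and the kernel of $e^{-P}$ is strictly positive. Hence $\mathcal Q(|h|)<\mathcal Q(h)$ unless $h$ is a constant multiple of $|h|$, and every minimizer has this form.

Let $h\ge0$ be a minimizer. Then $h_t=e^{-it(A-a_0)}h$ is also a minimizer, and $\la h_t,\phi_0\ra=\la h,\phi_0\ra>0$. So $h_t\ge0$ for all $t$. If $\phi$ is a real eigenfunction of $A$ with eigenvalue $a>a_0$, then $\la h_t,\phi\ra=e^{-it(a-a_0)}\la h,\phi\ra$ is real for all $t$, hence zero. Therefore $h=\phi_0$.
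\end{proof}

\end{document}
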